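\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}\newcommand{\bE}{\mathbb E}\newcommand{\bV}{\mathbb V}
\newcommand{\bR}{\mathbb R}\newcommand{\Si}{\Sigma}\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}\newcommand{\g}{\gamma}\newcommand{\tT}{\mathsf T}
\newcommand{\w}{\widetilde}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
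\numberwithin{equation}{section}

\begin{document}

\title{Dirichlet boundary data in General Relativity: a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of An and Anderson that the vacuum Einstein equations are locally well-posed when the metric of a timelike boundary is prescribed and the Brown--York tensor of the boundary is Lorentzian. The linearized problem is written as one wave system with a variational boundary condition, and is solved by one energy identity. The original argument uses two conditions which its printed hypothesis does not impose, one of them on the sign of the Brown--York tensor. We show by examples that neither can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected $n$-manifold, $n\ge2$, with nonempty boundary $\Si$. Put $M=[0,T]\times S$ and $\cC=[0,T]\times\Si$, and identify $S$ with $\{t=0\}$. Let $Met(M)$ be the space of smooth Lorentz metrics for which the slices $S_t$ are spacelike and $\cC$ is timelike. Let $Met(\cC)$ be the space of smooth Lorentz metrics on $\cC$ with spacelike slices $\Si_t$. We study the equations
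\[
\Ric_g=0
\]
with prescribed initial data $\iota=(g_S,K)$ and prescribed boundary metric $g_\cC=\g$. The pair $\iota$ must lie in the space $\cI_0$ of solutions of the vacuum constraints.

Let $\nu$ be the outward unit normal of $\cC$, let $A=\frac12\cL_\nu g|_\cC$ and $H=\tr A$. The problem is ill-posed in general, for instance where $A=0$, cf.~\cite{AA2} and, in Riemannian signature, \cite{An}. An and Anderson \cite{AA} found that it is governed by the Brown--York tensor
\[
\Pi=Hg_\cC-A .
\]

\smallskip
{\sf Convexity Assumption} $(*)$. At each point of $\cC$, the form $\Pi$ is negative on the normal line of $\Si_t\subset\cC$, and positive definite on some spacelike hyperplane of $T\cC$.
\smallskip

Equivalently, $\Pi^{ab}\p_a\p_b$ is a wave operator of signature $(-,+,\dots,+)$ for which the $\Si_t$ are spacelike, and which has a timelike vector in common with $g_\cC$. The condition is open. It holds inside the static cylinder over a strictly convex body in $\bR^n$, $n\ge3$. Its first half says that $\tr_{\Si_t}A>0$.

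Call a tensor \emph{flat} if it vanishes to infinite order at $t=0$. A \emph{formal solution} for the data $d=(\iota,\g)$ is a metric $g\in Met(M)$ inducing $\iota$, with $\Ric_g$ and $g_\cC-\g$ flat and $\tr_\Si A>0$. The inequality fixes the corner angle, as in \cite[Lemma 2.8]{AA}. The space of compatible data
\[
\cD=\cI_0\times_c Met(\cC)
\]
consists of the data having a formal solution. Let $\cD^*\subset\cD$ be the subset where this solution satisfies $(*)$ at $\Si$.

Let $\bE^*\subset Met(M)$ be the set of vacuum metrics satisfying $(*)$. No data can determine where the last slice $S_T$ lies inside a spacetime. So, to form the moduli space $\cE^*$, we identify two metrics when neighborhoods of $S\cup\cC$ in $\{t<T\}$ are isometric by a map fixing $S\cup\cC$ pointwise. We will see that such an isometry extends until one of the two slabs ends.

\begin{theorem}\label{main}
\emph{(i)} For every $T>0$, the spaces $\cE^*$ and $\cD$ are Fr\'echet manifolds, and
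\[
\Phi:\cE^*\to\cI_0\times_cMet(\cC),\qquad \Phi(g)=(g_S,K,g_\cC),
\]
is a diffeomorphism onto an open subset.

\emph{(ii)} The set $\cD^*$ is open. There is a smooth function $t^*:\cD^*\to(0,T]$ such that every $d\in\cD^*$ is realized on $[0,t^*(d)]\times S$ by a vacuum metric satisfying $(*)$.
\end{theorem}

The smooth structure on $\cE^*$ is the quotient one: the projection $\bE^*\to\cE^*$ takes smooth families to smooth maps and has smooth local sections. Thus solutions exist, are geometrically unique, and depend smoothly on the data. A cosmological constant is included by writing $\Ric_g-\frac{2\Lambda}{n-1}g$ for $\Ric_g$ throughout the proof.

\begin{remark}\label{hyp}
This is \cite[Theorem 1.1]{AA}, with the hypothesis stated in the form in which it is used there. As printed, the hypothesis asks only that $\Pi$ be Lorentzian with $\Pi(\p_t,\p_t)<0$, and only up to an overall sign. The proof of \cite[Lemma 4.5]{AA} needs the sign chosen above. It also needs $\p_t$ to be timelike for the operator $\Pi^{ab}\p_a\p_b$, which is how we read \cite[Remark 2.1]{AA}. We do not prove the statement under the wider, literal reading, because it is then false: Proposition \ref{bad} gives a counterexample for each of the two omissions. The example of the opposite sign given in \cite{AA}, the exterior of a convex cylinder, is nevertheless well-posed (Proposition \ref{ext}).
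\end{remark}

Well-posed problems with gauge dependent boundary data go back to Friedrich--Nagy \cite{FN}; see \cite{KRSW} for an energy method in harmonic gauge. Totally geodesic and umbilic boundaries are treated in \cite{FS1}, \cite{FS2}. Conformal boundary data are shown to be linearly ill-posed in \cite{LRSW}. The recent paper \cite{SAL} compares these conditions with Dirichlet data by a mode analysis about Minkowski space.

Several ideas below come from \cite{AA}. These are the normal displacement $f$ of the boundary (compare the good unknown of \cite{Al}), the wave equation for $f$ given by the Gauss equation, a gauge condition of Sommerfeld type, the cancellation of the bulk energy flux against the energy of $f$, and the use of the Nash--Moser theorem.

The new step is to make $f$ a small multiple of one component of the metric variation, and to impose the gauge conditions and the Gauss equation only through the single combination \eqref{BC}. This combination is the natural boundary condition of a coercive quadratic form, plus a damping term. One energy identity then gives existence, uniqueness and tame estimates, globally in space and at non-vacuum metrics as well. It replaces the localization and rescaling, the componentwise estimates, the iteration and density argument, and the approximate inverses of \cite{AA}. The corner conditions of all orders are likewise read off from one equation, \eqref{evol}.

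In \S2 we fix the gauge and treat the corner. The boundary identities are derived in \S3 and the energy estimate in \S4. They are combined in \S5 to invert the linearized operator, and Theorem \ref{main} is proved in \S6. The hypothesis is discussed in \S7, which is not needed for the proof. The Appendix contains two general lemmas used for the manifold structure.

\section{Initial Material}

We write $M_\tau$, $\cC_\tau$ for the parts of $M$, $\cC$ where $t\le\tau$. The operators $\nabla$, $\Box$, $\dv$ belong to $g$, and $D$ is the connection of $g_\cC$. Indices $a,b$ refer to $\cC$, indices $i,j$ to $S$, and $A,B$ to $\Si$. For a symmetric form $k$, let $k^\tT$ be its restriction to $T\cC$, and put
\[
\bar k=k-\tfrac12(\tr k)g,\qquad \beta k=-\dv\bar k,\qquad \delta^*X=\tfrac12\cL_Xg .
\]
Then $\beta\Ric_g=0$ and $\beta\delta^*=-\frac12(\Box+\Ric_g)$. The symbol $O(\cdot)$ denotes an expression linear in the listed quantities, with smooth coefficients. We fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

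Suppose $g$ satisfies $(*)$. Consider the timelike vectors tangent to $\cC$, with $dt=1$, whose annihilator is positive for $\Pi^{ab}$. At each point they form a nonempty convex open set. Choose a smooth field of such vectors, extend it to a timelike field on $M$ with $dt=1$, and use its flow to define the product structure. Then
\begin{equation}\label{signs}
g^{00}<0,\qquad (g^{ij})>0,\qquad \Pi^{00}<0,\qquad (\Pi^{AB})>0,
\end{equation}
and the same holds for nearby metrics.

\subsection{Tame maps}
Let $\|\cdot\|_s$ be the $C^s$ norm. Smooth sections over $M$ or $\cC$ form tame Fr\'echet spaces, and so do the flat ones. Indeed, by Seeley extension \cite{Se} they are tame direct summands of the corresponding spaces on a compact manifold with smooth boundary, cf.~\cite[II.1.3]{Ha}. Nonlinear differential operators are smooth tame maps. We use the following form of the Nash--Moser theorem.

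\begin{theorem}[{\cite[II.3.1.1, III.1.1.1]{Ha}}]\label{NM}
Let $P$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. Suppose that each $DP(x)$ is bijective and that, for some $r$ and all $s$,
\[
\|DP(x)^{-1}v\|_s\le C_s(\|v\|_{s+r}+\|x\|_{s+r}\|v\|_r).
\]
Then $P$ is a local diffeomorphism.
\end{theorem}

The continuity of the inverses required in \cite{Ha} follows from this bound and the resolvent identity.

\subsection{Gauge fixing}
Given a background $\hat g\in Met(M)$, let $V^\mu=g^{\alpha\beta}(\hat\Gamma-\Gamma)^\mu_{\alpha\beta}$ be the tension field of the identity map $(M,g)\to(M,\hat g)$. Fix a collar of $\Si$. Let $\mathsf E$ extend sections from $\cC$ to $M$, constantly along the collar and with a cutoff. Following DeTurck \cite{DeT}, but with a gauge term which always vanishes on $\cC$, we set
\[
Y=V-\mathsf E(V|_\cC),\qquad Q=\Ric_g+\delta^*Y,\qquad P_{\hat g}(g)=(Q,\,V|_\cC,\,g_\cC).
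\]
Primes denote linearizations in $g$. One has $V'_h=\beta h+O(h)$, vectors and covectors being identified by $g$. If $V'_h|_\cC=0$, then $Q'_h=Lh$, where
\[
Lh=\Ric'_h+\delta^*V'_h+\tfrac12\cL_Yh=-\tfrac12\Box h+O(h,\nabla h).
\]
Define two more operators, with principal parts $-\Box$ and $-\frac12\Box$, by
\[
\cW X=V'_{\cL_Xg}-[X,Y],\qquad \cB=\beta\delta^*+\tfrac12\nabla_Y .
\]

\begin{lemma}
There is a first order linear operator $R$ such that, for all $k$ and $X$,
\begin{align}
L(\cL_Xg)&=\cL_XQ+\delta^*\cW X,\label{nat}\\
\beta(Lk-\cL_XQ)+Q(\cW X)&=\cB V'_k+R(k,X).\label{bianchi}
\end{align}
\end{lemma}

\begin{proof}
The first identity follows from $\Ric'_{\cL_Xg}=\cL_X\Ric_g$ and $[\cL_X,\cL_Y]=\cL_{[X,Y]}$. For the second, work modulo first order terms. Linearizing the Bianchi identity gives $\beta\Ric'_k\equiv0$. Next, $\beta\cL_Yk\equiv\nabla_Y\beta k\equiv\nabla_YV'_k$. Finally $\cL_XQ=2\delta^*(Q(X))+O(X)$, so $\beta\cL_XQ\equiv-Q(\Box X)\equiv Q(\cW X)$.
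\end{proof}

\subsection{Geometry at the corner}

\begin{proposition}\label{corner}
\emph{(i)} Let $g_1,g_2$ be formal solutions for the same data. Then $\phi^*g_2-g_1$ is flat for some diffeomorphism $\phi$ between neighborhoods of $S$ which is the identity on $S$ and on $\cC$.

\emph{(ii)} $\cD$ is a Fr\'echet submanifold of the space of all pairs $(\iota,\g)$. Every formal solution $g_0$, with data $d_0$, belongs to a smooth family of formal solutions $\hat g(d)$, defined for $d\in\cD$ near $d_0$.
\end{proposition}

\begin{proof}
Let $N,W$ be the lapse and shift of $\g$. Let $\mu_t$, $c_t$ be the area density and conformal class of $\Si_t$; conformal classes are identified with trace-free forms by the matrix exponential. Then $\g$ is equivalent to the triple $(\lambda,\mu_0,c)$, where $\lambda=(N,W,\p_t\log\mu_t)$. Compatibility forces $\mu_0$ to be the density induced by $\iota$, and we assume this. We will show that $\lambda$ is free, and that the only other condition prescribes the Taylor series of $c$.

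We compute with formal power series in $t$. For any $\iota$, the tangential components of $\Ric=0$ determine recursively a series $g^\iota=-dt^2+g_t$ with initial data $\iota$. If $\iota\in\cI_0$, the other components vanish by the Bianchi identity. Gaussian coordinates show that the vacuum series with data $\iota$ are exactly the $\Psi^*g^\iota$, where $\Psi$ is a formal diffeomorphism which fixes $S$ pointwise and preserves the time orientation.

Put $\psi=\Psi|_\cC$ and $\theta=N^{-1}(\p_t\log\mu_t-\dv_{\mu_t}W)$. By the first variation of area, the boundary metric $\psi^*g^\iota$ has first component $\lambda$ if and only if
\begin{equation}\label{evol}
\p_t\psi=N\mathbf n+\psi_*W,
\end{equation}
where $\mathbf n$ is a future unit normal of $\psi(\Si_t)$ along which that surface has expansion $\theta$.

The future unit normals are parametrized by a boost angle $\alpha$. The expansion has the form $a\cosh\alpha+b\sinh\alpha$, and its derivative in $\alpha$ is $\tr_\Si A$. The set where this derivative is positive is an interval. So there is at most one admissible $\mathbf n$. By the implicit function theorem it persists under perturbation, as a smooth function of $\theta$, the $1$-jet of $g^\iota$ and the spatial $2$-jet of $\psi$. Hence \eqref{evol} determines the Taylor coefficients of $\psi$ recursively from $(\iota,\lambda)$.

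In (i), write $g_i=\Psi_i^*g^\iota$ as series. We have just seen that $\Psi_1=\Psi_2$ on $\cC$. Let $\phi$ be a Borel sum of $\Psi_2^{-1}\Psi_1$, written as the exponential of a vector field. The Taylor coefficients of this field vanish on $\Si$, so $\phi$ is the identity on $\cC$.

In (ii), write $g_0=\Psi_0^*g^{\iota_0}$ as series. For $(\iota,\lambda)$ in a small $C^r$ ball about $(\iota_0,\lambda_0)$, with $r$ fixed and large, solve \eqref{evol}. Extend $\psi$ by setting $\Psi=\Psi_0+\mathsf E(\psi-\psi_0)$ on each coefficient. The coefficients of $\Psi^*g^\iota$ are built from smooth functions of a fixed finite jet of $(\iota,\lambda)$ by differentiation, extension, sums and products. So Lemma \ref{borel} gives a smooth family $G(\iota,\lambda)$ of tensors on $M$ with these Taylor series. After adding a fixed flat tensor, $G(\iota_0,\lambda_0)=g_0$.

Data near $d_0$ are therefore compatible exactly when $\iota\in\cI_0$ and $c-c(G(\iota,\lambda))$ is flat. In that case $\hat g(d)=G(\iota,\lambda)$ is a formal solution. Since $\cI_0$ is a submanifold by Lemma \ref{constraints}, the map
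$d\mapsto\big(\iota,\lambda,c-c(G(\iota,\lambda))\big)$ gives a submanifold chart.
\end{proof}

In particular $A$ is determined along $\Si$ by the data, and $\cD^*$ is open.

\section{Linearized boundary equations}

For a symmetric form $k$ and a $1$-form $Z$, write along $\cC$
\[
U=\bar k(\nu,\cdot),\qquad w=U(\nu),\qquad u=U^\tT,\qquad \cN Z=\overline{\delta^*Z}(\nu,\nu).
\]
Directly from the definition,
\begin{equation}\label{N}
2\cN Z=(\nabla_\nu Z)(\nu)-D^aZ^\tT_a+O(Z).
\end{equation}
We abbreviate $(\nabla_\nu\bar k)(\nu,\cdot)$ to $\nabla_\nu U$, and similarly for $u$ and $w$. Displacing $\cC$ by $f\nu$ changes $\g=g_\cC$ by $2fA$, so we consider variations with that boundary value.

\begin{lemma}
If $k^\tT=2fA$ on $\cC$, then on $\cC$
\begin{align}
(\dv\bar k)^\tT&=\nabla_\nu u-dw-2\Pi(df)+O(k,f),\label{divT}\\
(\dv\bar k)(\nu)&=\nabla_\nu w+D^au_a+O(k),\label{divN}\\
\overline{\Ric'_k}(\nu,\nu)&=\Pi^{ab}D_a(D_bf-u_b)+\tfrac12\la\Pi,\nabla_\nu k\ra+O(k,f,df).\label{ham}
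\end{align}
\end{lemma}

\begin{proof}
Since $\frac12\tr k=\tr_\g k^\tT+w$, we have $\bar k^\tT=-2f\Pi-w\g$. Splitting the divergence into normal and tangential derivatives gives \eqref{divT} and \eqref{divN}.

The Gauss equation reads $2\overline{\Ric}(\nu,\nu)=H^2-|A|^2-R_\g$. Modulo $O(k)$, its linearization is
\[
\overline{\Ric'_k}(\nu,\nu)=\la\Pi,A'_k\ra-\tfrac12D^aD^b\big(k^\tT-(\tr_\g k^\tT)\g\big)_{ab}=\la\Pi,A'_k\ra+D^aD^b(f\Pi_{ab}).
\]
Now insert $2(A'_k)_{ab}=\nabla_\nu k_{ab}-D_au_b-D_bu_a+O(k)$.
\end{proof}

\section{Energy estimates}

All hyperbolic problems in the proof are instances of the following one. Let $g\in Met(M)$, with $\p_t$ timelike, and let $\bV\to M$ be a vector bundle with connection. Along $\cC$ we are given:
\begin{itemize}
\item a subbundle $E\subset\bV|_\cC$, and a bilinear form $\ell$ on $\bV|_\cC\times E$ which restricts to an inner product on $E$;
\item linear forms $f,p$ on $E$; on each component of $\cC$, those not identically zero are pointwise independent;
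\item a symmetric tensor $\zeta^{ab}$ with $\zeta^{00}<0$ and $(\zeta^{AB})>0$;
\item a skew form $\omega=(\omega^a)$ on $\bV|_\cC$ with values in $T\cC$.
\end{itemize}
We seek a section $y$ with $y|_\cC\in E$ such that, writing $f=f(y)$ and $p=p(y)$,
\begin{equation}\label{sys}
\begin{aligned}
-\Box y&=F+O(y,\nabla y)&&\text{in }M,\\
\ell(\nabla_\nu y,v)-f(v)\,\zeta^{ab}D_aD_bf&+\omega^a(\nabla_ay,v)+p(v)\,\p_tp\\
&=(G+O(y))\cdot v+(G_1+O(df))f(v)+O(df)\,p(v)\quad&&\text{on }\cC,
\end{aligned}
\end{equation}
for all $v\in E$. The source $G$ is extended to $M$. The Dirichlet problem is the case $E=0$.

\begin{proposition}\label{wave}
There is $\e_0>0$, depending only on $g$ and locally uniform in $g$, with the following property. Suppose $|\omega(y,v)|\le\e_0|y|_\ell|v|_\ell$ for $y,v\in\ker f\subset E$. Then for flat $\mathbf F=(F,G,G_1)$, the problem \eqref{sys} has a unique smooth flat solution. If $c$ denotes the collection of all coefficients, then for a fixed $r$, locally uniformly in $c\in C^r$,
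\[
\|y\|_s\le C_s(\|\mathbf F\|_{s+r}+\|c\|_{s+r}\|\mathbf F\|_r).
\]
\end{proposition}

\begin{proof}
A bundle automorphism or a change of connection preserves the form of \eqref{sys}. So we may assume that $\bV,E,f,p$ are independent of $t$, and that the connection preserves $E,f,p$. For nearby $c$, an automorphism close to the identity and tame in $c$ reduces to the same $E,f,p$. Choose a positive definite metric $m$ on $\bV$ extending $\ell$, by declaring the left kernel of $\ell$ orthogonal to $E$.

\smallskip
\emph{Weak form.} Let $\cV=\{v\in H^1(S):v|_\Si\in E,\ f(v)\in H^1(\Si)\}$. Pair the wave equation with $v\in\cV$ using $m$, and integrate by parts in space, with the densities $dv_g/dt$ and $dv_\g/dt$. Then \eqref{sys} becomes
\begin{equation}\label{weak}
\rho(\ddot y,v)+b(\dot y,v)+a(y,v)+\int_\Si p(\dot y)p(v)=\int_SF'\cdot v+\int_\Si\big(G'\cdot v+G_1'f(v)+G_2'p(v)\big).
\end{equation}
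Here $F'=F+O(y,\nabla y)$, $G'=G+O(y)$, $G_1'=G_1+O(df)$ and $G_2'=O(df)$. The forms $\rho$ and $a$ are symmetric, $b$ is skew, and
\begin{align*}
\rho(y,y)&=-\int_Sg^{00}|y|^2-\int_\Si\zeta^{00}f^2,\\
a(y,y)&=\int_S\big(g^{ij}m(\p_iy,\p_jy)+C_0|y|^2\big)+\int_\Si\big(\zeta^{AB}\p_Af\p_Bf+\omega^A(\p_Ay,y)\big),\\
b(y,v)&=\int_Sg^{0i}\big(m(y,\p_iv)-m(\p_iy,v)\big)+\int_\Si\zeta^{0A}\big(f\,\p_Af(v)-f(v)\p_Af\big)+\int_\Si\omega^0(y,v).
\end{align*}
The constant $C_0$ is arbitrary, being compensated in $F'$. We used that $\int_\Si\omega^A(\p_Ay,v)$ is symmetric up to a term of order zero, because $\omega^A$ is skew.

Let $z$ be an outward collar coordinate, $\p$ a tangential derivative, and $B$ a bilinear form supported in the collar. Then
\begin{equation}\label{null}
\p_z[B(\p y,v)]-\p[B(\p_zy,v)]=B(\p y,\p_zv)-B(\p_zy,\p v)+O(\p y,\p_zy)\cdot v .
\end{equation}
Integrating over $S$, with $\p=\p_A$, shows that $a$ is bounded on $\cV$.

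To see that $a$ is coercive, write $\omega=\omega'+\alpha\wedge f$ on $E$, where $\omega'$ is $\omega$ composed with the orthogonal projection onto $\ker f$. Extend $\omega'$ to the collar with $|\omega'|_m\le\e_0$. Apply \eqref{null} to $\omega'$, and in the other term move the derivative onto $f$. This gives
\[
\Big|\int_\Si\omega^A(\p_Ay,y)\Big|\le C(g)\e_0\|y\|^2_{H^1(S)}+C\|y\|_{H^1(S)}\|y\|_{L^2(S)}+C\|f\|_{H^1(\Si)}\|y\|_{L^2(\Si)} .
\]
Also $\|y\|^2_{L^2(\Si)}\le C\|y\|_{H^1(S)}\|y\|_{L^2(S)}$. So for $\e_0$ small and $C_0$ large, $a(y,y)$ is equivalent to $\|y\|_\cV^2$.

\smallskip
\emph{The estimate.} Put $v=\dot y$ in \eqref{weak} and integrate in time. Let $\mathsf e=\rho(\dot y,\dot y)+a(y,y)$. The term $b$ drops out, and $G_2'p(\dot y)\le p(\dot y)^2+C|df|^2$. For the term $G'$, integrate \eqref{null} over $M_t$ with $\p=\p_t$ and $v=G'$. Since $G'$ vanishes at $t=0$,
\[
\Big|\int_{\cC_t}G'\cdot\dot y\Big|\le C\|G'\|_{H^1(M_t)}\big(\|y\|_{H^1(M_t)}+\|y\|_{H^1(S_t)}\big),
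\]
and $\|G'\|^2_{H^1(M_t)}\le C\|G\|^2_{H^1(M_t)}+C\int_0^t\mathsf e$. The other terms are bounded by the Cauchy--Schwarz inequality. Gronwall's lemma gives
\begin{equation}\label{energy}
\mathsf e(t)\le C\big(\|F\|^2_{L^2(M_t)}+\|G\|^2_{H^1(M_t)}+\|G_1\|^2_{L^2(\cC_t)}\big).
\end{equation}
This proves uniqueness.

\smallskip
\emph{Existence.} We use Galerkin's method, as in \cite[Ch.~3]{LM}. On a finite dimensional subspace of $\cV$, \eqref{weak} is a linear ODE with flat source. Its solution with zero initial data is flat and satisfies \eqref{energy}.

The derivative $y^{(l)}=\p_t^ly$ satisfies an identity of the same form, whose sources involve $y,\dots,y^{(l)}$ in place of $y$. (In the terms where $b$ is differentiated, integrate by parts to remove the derivative from $v$.) The only new terms are multiples of $(\p_t^{l-l'}a)(y^{(l')},v)$ with $l'<l$. For $v=y^{(l+1)}$, integrate these by parts in time. By induction on $l$, every $y^{(l)}$ is bounded in $L^\infty([0,T],\cV)$, independently of the subspace. A weak limit gives a flat solution $y\in C^\infty([0,T],\cV)$ of \eqref{weak}.

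Suppose all time derivatives of $(y,f)$ lie in $H^s(S)\times H^s(\Si)$, where $s\ge1$. Absorb into $a$ the part of $G_2'p(v)$ containing spatial derivatives of $f$. The form stays coercive after increasing $C_0$. At fixed $t$, \eqref{weak} is then a coercive problem on $\cV$. Its sources lie in $H^{s-1}(S)$, in $H^{s-1/2}(\Si)$ against $v$, and in $H^{s-1}(\Si)$ against $f(v)$.

In boundary charts and frames where $E,f,p$ are constant, tangential translations preserve $\cV$. So difference quotients give one more tangential derivative, and the equation gives the normal derivative. The same applies to each $y^{(l)}$ in turn. Hence $y$ is smooth and solves \eqref{sys}.

\smallskip
\emph{Tame bound.} Let $N_s(t)=\|y\|^2_{H^{s+1}(M_t)}+\|f\|^2_{H^{s+1}(\cC_t)}$. In the same charts, apply \eqref{energy} to $\p^\alpha y$ times a cutoff, where $|\alpha|\le s$ and $\p^\alpha$ is tangential to $\cC$. In interior charts use all derivatives.

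The commutators are sums of products $\p^ic\,\p^ly$ or $\p^ic\,\p^lf$. Those from the wave equation go into $F$, those from $\zeta$ into $G_1$, and the rest into $G$. Counting the derivative which \eqref{energy} puts on $G$, all have $l\le s+1$ and $i+l\le s+2$. By interpolation,
\[
\|c\|_i\|y\|_{H^l}\le C_s\big(\|c\|_1\|y\|_{H^{s+1}}+\|c\|_{s+2}\|y\|_{L^2}\big),
\]
and likewise for $f$. The constants are uniform in $t$, since flat sections extend by zero to $t<0$. Integrate \eqref{energy} in $t$, and recover the higher normal derivatives from the wave equation. This gives
\[
N_s(t)\le C_s\Big(\int_0^tN_s+\|\mathbf F\|_{s+1}^2+\|c\|^2_{s+2}\|\mathbf F\|_1^2\Big).
\]
Gronwall's lemma and the Sobolev inequality complete the proof.
\end{proof}

\section{Construction of linearized solutions}

\begin{theorem}\label{linear}
Let $g_0\in Met(M)$ satisfy $(*)$; it need not be vacuum. For $(g,\hat g)$ near $(g_0,g_0)$, the linearization $DP_{\hat g}(g)$ is a bijection between spaces of flat sections, on $M$ and on each $M_\tau$. Its inverse satisfies tame estimates in $(g,\hat g)$.
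\end{theorem}

\begin{proof}
The boundary values of $h^\tT$ and $V'_h$ can be attained by an explicit tame choice $h=\mathsf Eh_0+z\,\mathsf Eh_1$, where $z=0$ on $\cC$. Indeed, the second summand contributes $-\bar h_1(\nabla z,\cdot)$ to $V'_h|_\cC$, and this is arbitrary. So it suffices to treat
\begin{equation}\label{lin}
Lh=F\ \text{ in }M,\qquad h^\tT=0,\quad V'_h=0\ \text{ on }\cC .
\end{equation}

\emph{The system.} We look for $h=k-\cL_Xg$, where $y=(k,X,\eta)$ solves the wave system
\begin{equation}\label{bulk}
Lk-\cL_XQ=F,\qquad \cW X=0,\qquad \cB\eta+R(k,X)=\beta F .
\end{equation}
The field $\eta$ stands in for $V'_k$. Put
\[
Z=\eta-V'_k=\dv\bar k+O(y).
\]
By \eqref{nat} and \eqref{bianchi}, the equations \eqref{bulk} imply $Lh=F$ and $\cB Z=0$.

Let $e_0=\p_t/|\p_t|$, with $\p_t$ as in \eqref{signs}, and let $u_0=u(e_0)$. For a small constant $\e>0$, \emph{define}
\begin{equation}\label{f}
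f(y)=\e(w+\e u_0).
\end{equation}
Along $\cC$, the quantities $U$ and $\sigma(y)=(k^\tT,X,\eta)$ are linear coordinates for $y$. We require $y|_\cC$ to lie in
\[
E=\{y:\ \sigma(y)=f(y)\sigma_0\},\qquad \sigma_0=(2A,\nu,\nabla_\nu Y).
\]
This bundle is parametrized by $U$. Since $Y|_\cC=0$, the requirement gives $[X,Y]=\eta$ on $\cC$. Hence
\begin{equation}\label{hZ}
h^\tT=0,\qquad V'_h=-Z\qquad\text{on }\cC .
\end{equation}

The first equation of \eqref{bulk} says that $\delta^*Z=\Ric'_k+\delta^*\eta+\frac12\cL_Yk-\cL_XQ-F$. On $\cC$ we have $\cL_Yk=O(k)$, and the tangential derivatives of $X$ and $\eta$ are $O(f,df)$. So \eqref{ham} gives
\begin{equation}\label{H}
\cN Z=\cH y-\bar F(\nu,\nu),\qquad \cH y=\Pi^{ab}D_a(D_bf-u_b)+\kappa(\sigma(\nabla_\nu y))+O(y,df),
\end{equation}
where $\kappa$ is a linear form independent of $\e$.

Let $\la\ ,\ \ra_+=g^{-1}+2e_0\otimes e_0$, a positive definite product on covectors. The remaining boundary condition is
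\begin{equation}\label{BC}
\la Z,\w U\ra_+=2\w f\,\big(\cH y-\bar F(\nu,\nu)\big)\qquad\text{for all }\w y\in E,
\end{equation}
where tildes mark the components of $\w y$.

\smallskip
\emph{Proposition \ref{wave} applies.} By \eqref{divT} and \eqref{divN}, modulo $O(y)\cdot\w y$,
\[
\la Z,\w U\ra_+=\la\nabla_\nu U,\w U\ra_++\w w\,D^au_a-\w u^aD_aw-2\Pi(df,\w u)-2\w u_0\big(e_0(w)+2\Pi(df,e_0)\big).
\]
By \eqref{f}, the last term equals $2\e\,\w u_0\,e_0(u_0)+\w u_0\,O(df)$. Subtracting $2\w f\,\cH y$, we find that \eqref{BC} has the form \eqref{sys}, with
\begin{gather*}
\ell(y,\w y)=\la U,\w U\ra_+-2\w f\,\kappa(\sigma(y)),\qquad \zeta=2\Pi,\qquad p=(2\e/|\p_t|)^{1/2}u_0,\\
\omega^a(y,\w y)=\w w\,u^a-w\,\w u^a+2\Pi^{ab}(\w f\,u_b-f\,\w u_b).
\end{gather*}
On $E\times E$ we have $\ell=\la U,\w U\ra_+-2\kappa(\sigma_0)f\w f$. This is symmetric, and positive definite for small $\e$. The tensor $\zeta$ has the required signs by \eqref{signs}. The form $\omega$ is skew. On $\ker f$ we have $w=-\e u_0$, so $|\omega|_\ell\le C\e$ there.

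Fix $\e$ small. Then \eqref{bulk} and \eqref{BC} have a unique flat solution with $y|_\cC\in E$. It satisfies tame estimates, since all coefficients are tame functions of $(g,\hat g)$.

\smallskip
\emph{Existence.} By \eqref{H}, condition \eqref{BC} says that $\la Z,\w U\ra_+=2\e(\w w+\e\w u_0)\cN Z$ for all $\w U$. Thus $Z|_\cC$ lies in the line bundle of covectors which annihilate $\{\nu,e_0\}^\perp$ and satisfy $Z(e_0)=\e Z(\nu)$. Moreover $2\e\cN Z=Z(\nu)$. By \eqref{N}, the last equation becomes
\[
(\nabla_\nu Z)(\nu)+\e\,e_0(Z(\nu))=O(Z).
\]
Together with $\cB Z=0$, this is a homogeneous problem \eqref{sys} with $f=0$ and $\omega=0$. Hence $Z=0$, and $h$ solves \eqref{lin} by \eqref{hZ}.

\smallskip
\emph{Uniqueness.} Let $h$ be a flat solution of \eqref{lin} with $F=0$. We choose a flat $X$ with $\cW X=0$ and $X|_\cC=X_\nu\nu$, such that $k=h+\cL_Xg$ satisfies $\e(w+\e u_0)=X_\nu$. Written out, this boundary condition is
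\[
\la\nabla_\nu X,\nu+\e e_0\ra+\e\,e_0(X_\nu)=-\bar h(\nu,\nu+\e e_0)+O(X).
\]
It has the form \eqref{sys} with $E=\bR\nu$, $f=0$ and $\omega=0$, so $X$ exists. Now $y=(k,X,V'_k)$ solves \eqref{bulk}, by \eqref{nat} and \eqref{bianchi}. It lies in $E$ on $\cC$, and it satisfies \eqref{BC} because $Z=0$. Therefore $y=0$, and $h=0$.
\end{proof}

\section{Nash--Moser theory}

We now prove Theorem \ref{main}. Let $g_0\in Met(M)$ satisfy $(*)$. For $\hat g$ near $g_0$ and small flat $h$, consider the smooth tame map
\begin{equation}\label{map}
(\hat g,h)\mapsto\big(\hat g,\ P_{\hat g}(\hat g+h)-P_{\hat g}(\hat g)\big).
\end{equation}
Its second component is flat, and its derivative is triangular. By Theorems \ref{linear} and \ref{NM}, it is a diffeomorphism between neighborhoods of $(g_0,0)$. We will also use that $\chi(t/\tau)v\to0$ in $C^\infty$ as $\tau\to0$, whenever $v$ is flat.

\subsection{Existence and smooth dependence}
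Let $g_0\in\bE^*$ have data $d_0$, and let $\hat g=\hat g(d)$ be the family of Proposition \ref{corner}. The error
\[
\mathsf r(d)=(0,0,\g)-P_{\hat g}(\hat g)=(-\Ric_{\hat g},\,0,\,\g-\hat g_\cC)
\]
is flat, depends smoothly on $d$, and vanishes at $d_0$. Inverting \eqref{map} gives a smooth family $g(d)=\hat g+h$, for $d$ near $d_0$, with $g(d_0)=g_0$ and $P_{\hat g}(g)=(0,0,\g)$.

For these metrics $V$ is flat, $V|_\cC=0$, and $\Ric_g+\delta^*V=0$. So $\beta\delta^*V=0$, and $V=0$ by Proposition \ref{wave}. Thus $g(d)\in\bE^*$, and it has data $d$.

Next let $d_0\in\cD^*$, with formal solution $g_0$. Shorten the slab so that $g_0$ satisfies $(*)$. Repeat the argument with $\chi(t/\tau)\mathsf r(d)$ in place of $\mathsf r(d)$. For a fixed small $\tau$ and all $d$ near $d_0$, this gives a vacuum solution on $M_\tau$. The manifold $\cD^*$ is metrizable and modelled on nuclear Fr\'echet spaces, so it has smooth partitions of unity \cite[\S16]{KM}. Averaging the local times $\tau$ with one of them defines $t^*$. This proves (ii).

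\subsection{Uniqueness}
Let $g_1,g_2\in\bE^*$ have the same data. By Proposition \ref{corner}, we may assume near $S$ that $g_2-g_1$ is flat. We first show that $g_2=\psi^*g_1$ near $S$, where $\psi=\exp\xi$ for a flat vector field $\xi$ vanishing on $\cC$.

Extend $g_1$ across $\p M$. The condition that $\psi$ be a wave map from $g_2$ to $g_1$ is a semilinear wave equation for $\xi$, which $\xi=0$ solves up to a flat error. Its linearizations are Dirichlet problems \eqref{sys}. So Theorem \ref{NM}, with the error cut off as above, solves it for a short time. Then $g=\psi_*g_2$ satisfies $P(g)=P(g_1)$ near $S$, where $P=P_{g_1}$.

Put $g_\tau=g_1+\chi(t/\tau)(g-g_1)$. For small $\tau$, the segment from $P(g_1)$ to $P(g_\tau)$ lifts through \eqref{map} to a path from $g_1$ to $g_\tau$. The segment is constant over $M_\tau$. By Theorem \ref{linear} on $M_\tau$, so is the lift. Hence $g=g_1$ on $M_\tau$.

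It remains to continue the isometry, in the spirit of \cite{CG}. Let $\vartheta(t)=t/(T-t)$. Consider isometric immersions $\phi$ from $g_1$ to $g_2$, equal to the identity on $S$ and $\cC$, and put $\Theta=\vartheta(t)+\vartheta(t\circ\phi)$. Say that $c>0$ is \emph{reached} if such a $\phi$ is defined on the region between $S$ and a smooth graph $\{t=t_c(x)\}$ on which $\Theta=c$. These maps are determined by their $1$-jets along $S$, so they agree with one another. Since $d\Theta$ is timelike and $\p_t\Theta\ge1/T$, the level sets of $\Theta$ are spacelike graphs. Small values of $c$ are reached.

Suppose the supremum $c$ of the values reached is finite. The images of the $t$-lines are timelike curves of $(M,g_2)$, so their Riemannian lengths are bounded. Along these lines, $\nabla d\phi=0$ is a linear ODE for $d\phi$ whose coefficients are bounded in $L^1$. Hence $d\phi$ is bounded, and then $\nabla d\phi=0$ bounds all higher derivatives. So $c$ is reached.

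Both $t$ and $t\circ\phi$ are less than $T$ on the last graph. Extend $\phi$ smoothly beyond it, as the identity on $\cC$. Then $\phi^*g_2-g_1$ is flat for the time function $t-t_c(x)$, which differs from $t$ by a constant on $\cC$. The local result continues the isometry, a contradiction.

So every $c$ is reached. Thus $\phi$ is defined on a neighborhood of $S\cup\cC$ in $\{t<T\}$, and it continues until $t$ or $t\circ\phi$ tends to $T$. It is injective. Indeed, the image of a level set is spacelike, so it projects along a timelike field tangent to $\cC$ as a covering of $S$, with one sheet over $\Si$. The images are therefore graphs, and they move strictly to the future as $c$ increases.

We have shown that $\Phi$ is injective, and that the map $\bE^*\to\cD$ has a smooth local section through every point. So $\Phi$ is a homeomorphism onto an open set. The local sections give charts for $\cE^*$, and in these charts $\Phi$ is the identity. This completes the proof of Theorem \ref{main}. \qed

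\section{Concluding Remarks}

We first treat the opposite sign of $\Pi$, under a condition which holds outside a strictly convex static cylinder.

\begin{proposition}\label{ext}
On a chosen set of components of $\cC$, replace $(*)$ by the condition that $-\Pi$ satisfies $(*)$ and $A(\xi,\xi)<0$ for all null $\xi\ne0$ tangent to $\cC$. On these components require $\tr_\Si A<0$ in the definition of $\cD$. Then Theorem \ref{main} remains true.
\end{proposition}

\begin{proof}
Only \eqref{f} and \eqref{BC} need to change. The form $\Pi$ is positive on the null cone. By Finsler's lemma \cite{Fi}, $B=2\Pi+c\g$ is therefore positive definite for some $c$, which may be chosen smooth by convexity. As $\Pi$ is negative on a spacelike vector, $c>0$. For a large constant $c'$, put
\[
f=w/c,\qquad \la U,\w U\ra_+=c'w\w w+\big((c'+1)cB^{-1}-\g^{-1}\big)(u,\w u),
\]
and reverse the sign of the right side of \eqref{BC}. The computation of \S5 now gives $\zeta=-2\Pi$, $p=0$ and
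$\omega^a=(c'c\g-2\Pi)^{ab}(\w fu_b-f\w u_b)$, which vanishes on $\ker f$. The form $\ell$ is positive on $E$ when $c'$ is large. In the problems for $Z$ and $X$, the tangential part vanishes and the normal part satisfies a Robin condition. Proposition \ref{wave} covers both.
\end{proof}

The next result justifies Remark \ref{hyp}. It is a Hadamard instability with growth rate $j^{1/3}$ at frequency $j$, like the one found for conformal boundary data in \cite{LRSW}. Let $\g_0=-dt^2+dx_1^2+dx_2^2$ on $\bR\times(\bR/2\pi\mathbb Z)^2$, and let $g_\Xi$ be a metric of scalar curvature $-9$ on a closed surface. Consider the pairs
\begin{align*}
\text{(a)}\quad&\g=\g_0,&\Pi&=dt^2-(dx_1-dx_2)^2-dx_2^2,\\
\text{(b)}\quad&\g=\g_0+g_\Xi,&\Pi&=-(dt-2dx_1)^2+(dx_1+dx_2)^2+dx_2^2+g_\Xi .
\end{align*}
In (a), $-\Pi$ satisfies $(*)$. In (b), $\Pi$ has the signature of $\g$ and $\Pi(\p_t,\p_t)<0$.

\begin{proposition}\label{bad}
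Each of these pairs occurs on a boundary component of a vacuum spacetime with the following property. There are smooth solutions $h_j$ of $\Ric'_h=0$ whose initial and Dirichlet data tend to $0$ in $C^\infty$ on every slab, while $A'_{h_j}$ is unbounded on $\Si_t$ for every $t>0$.
\end{proposition}

On the other boundary component, the Brown--York tensor will be close to $-\Pi$. So the printed hypothesis of \cite{AA} holds on each component. But $A$ is invariant under diffeomorphisms fixing $\cC$. Hence $D\Phi$, acting on linearized solutions modulo gauge, has no continuous inverse, however short the time interval.

\begin{proof}
\emph{The background.} In both cases $A$ is parallel, and $H^2-|A|^2=\frac{(\tr\Pi)^2}{n-1}-|\Pi|^2=R_\g$. So the constraints hold. The Einstein equations for a homogeneous metric $g=dr^2+\g_r$ reduce to the ODE
\[
\mathsf A'+(\tr\mathsf A)\mathsf A=\Ric_{\g_r},\qquad \mathsf A=\tfrac12\g_r^{-1}\g_r' .
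\]
Solve it on a short interval $0\le r\le r_0$, starting from $\g$ and $\mathsf A=-A$. At $r=0$ we have $\nu=-\p_r$.

The null covector $\xi=dx_1-dt$ satisfies $\Pi(\xi)=-\xi+dx_2$ in both cases. Hence $A(\xi,\xi)=0$ and $|A(\xi)|^2=1$, and the ODE gives $|\xi|^2_{\g_r}=2r^2+O(r^3)$.

\smallskip
\emph{Separated solutions.} Let $j$ be a large integer, and let $\mu$ range over a small closed disc about $\mu_0=2^{1/3}e^{-i\pi/3}$. Put $\xi_j=j\xi+\frac12j^{1/3}\mu^2dt$. Consider tensors $y(r)e^{i\xi_j\cdot x}$ built from $dr,dt,dx_1,dx_2$ and $g_\Xi$. On these, the wave equations $Lk=0$ and $\Box Z=0$, with $\hat g=g$, take the form
\[
y''=qy+O(j)y+O(1)y',\qquad q=j^2|\xi|^2_{\g_r}+j^{4/3}\mu^2\la\xi,dt\ra_{\g_r}.
\]
Here $O(\cdot)$ indicates size. Since $\la\xi,dt\ra_\g=1$, we have $\operatorname{Re}(q/\mu)\ge c(j^2r^2+j^{4/3})$ for small $r_0$. Also $\operatorname{Re}(1/\mu)\ge c>0$.

At $r=r_0$ we impose $Z=0$ for the second equation. For the first we impose $\bar k^\tT=0$ and $\dv\bar k=0$, the latter meaning $u'=O(1)k$ and $w'=O(j)u+O(1)k$. After $w$ is rescaled by a small constant, the boundary term in the weak formulation is an arbitrarily small multiple of $j|y(r_0)|^2$, and $j|y(r_0)|^2\le C\int(|y'|^2+j^2r^2|y|^2)$. So for large $j$ the weak form, divided by $\mu$, is coercive for the squared norm $\int|y'|^2+(j^2r^2+j^{4/3})|y|^2$.

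By the Lax--Milgram lemma, each value $y(0)$ determines a unique solution. It is holomorphic in $\mu$, and its squared norm is at most $Cj^{2/3}|y(0)|^2$. In the variable $s=j^{2/3}r$, solutions with $|y(0)|=1$ are bounded in $H^1$. They subconverge in $C^1_{loc}$ to $L^2$ solutions of $y_{ss}=\mu^2y$ on $[0,\infty)$. Therefore, uniformly in $\mu$,
\begin{equation}\label{DN}
\nabla_\nu y(0)=j^{2/3}(\mu I+o(1))\,y(0).
\end{equation}
Coercivity persists with the weight $e^{2c_1j^{2/3}r}$ for small $c_1>0$. So $|y(r_0)|\le Ce^{-c_1r_0j^{2/3}}|y(0)|$.

\smallskip
\emph{The unstable mode.} At $r=0$ prescribe $k^\tT=2fA$, $w=2f$ and $u=j^{1/3}v$, with amplitudes $(f,v)\in\mathbb C\times\mathbb C^3$. Put $Z=\dv\bar k$, so that $\Ric'_k=\delta^*Z$ and $\Box Z=0$. By \eqref{divT}, \eqref{ham} and \eqref{DN}, at $r=0$ and up to errors $o(1)(|f|+|v|)$,
\[
j^{-1}Z^\tT=\mu v-2if\,dx_2,\qquad j^{-4/3}\cN Z=\mu^2f-i\la dx_2-\xi,v\ra .
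\]
The limiting system has determinant $\mu^2(\mu^3+2)$, which vanishes at $\mu_0$. By Hurwitz's theorem there are $\mu_j\to\mu_0$ and bounded $v_j$ such that, with $f=1$, both $Z^\tT$ and $\cN Z$ vanish exactly at $r=0$. Then \eqref{N} and \eqref{DN}, applied to $Z$, give $Z(0)=0$. Hence $Z=0$ and $\Ric'_k=0$.

Let $X=-\chi(4r/r_0)e^{i\xi_j\cdot x}\p_r$ and $h=k-\cL_Xg$. Then $h^\tT$ vanishes at $r=0$, and is $O(e^{-cj^{2/3}})$ at $r=r_0$ for bounded $t$. The initial data of $h$ grow at most polynomially in $j$, in every $C^s$. At $r=0$,
\[
A'_h=-j^2(\xi\otimes\xi+o(1))e^{i\xi_j\cdot x},\qquad |e^{i\xi_j\cdot x}|\ge e^{cj^{1/3}t},
\]
because $\operatorname{Im}\mu_0^2<0$. Take $h_j=e^{-j^{1/4}}\operatorname{Re}h$.
\end{proof}

\section{Appendix}

We prove the two lemmas used in Proposition \ref{corner}. The first follows the method of Fischer and Marsden \cite{FM}.

\begin{lemma}\label{constraints}
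$\cI_0$ is a Fr\'echet submanifold of the space of all smooth initial data on $S$.
\end{lemma}

\begin{proof}
Let $C(g_S,K)=(R_{g_S}-|K|^2+(\tr K)^2,\ \dv K-d\tr K)$, and fix $\iota_0=(g_S,K)\in\cI_0$. For a function $\varphi$ and a vector field $W$ vanishing on $\Si$, put
\[
B(\varphi,W)=\big(\varphi g_S,\ \delta^*W-\tfrac1{n-1}(\dv W)g_S\big).
\]
Then $DC\circ B$ has principal part $(-(n-1)\Delta\varphi,\ \dv\delta^*W)$, so it defines an elliptic Dirichlet problem. Hence the range of $DC$ has finite codimension, and is the $L^2$ orthogonal complement of a space of smooth pairs $(N,X)$.

Such a pair, extended by zero across $\Si$, solves $DC^*(N,X)=0$ weakly on a slightly larger connected manifold. This equation expresses $\delta^*X$ in terms of $N$, and $\nabla^2N$ in terms of $(N,X,\nabla X)$. So $(N,\nabla N,X,\nabla X)$ is parallel for a linear connection. It vanishes on an open set, hence everywhere. Thus $DC$ is onto.

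It follows that $\ker DC$ has a complement $\mathcal Z$ which differs from the range of $B$ by finite dimensional spaces of smooth tensors. The implicit function theorem in $H^s\times H^{s-1}$, for one large $s$, exhibits $C^{-1}(0)$ near $\iota_0$ as the graph of a map from $\ker DC$ to $\mathcal Z$. The equation defining this map is a quasilinear elliptic Dirichlet problem for $(\varphi,W)$. So it takes smooth tensors to smooth tensors. At such points its linearization is invertible in every higher Sobolev space, again by elliptic regularity. Hence the map is smooth in $C^\infty$.
\end{proof}

The second lemma is Borel's theorem with a parameter in a function space.

\begin{lemma}\label{borel}
Let $q$ range over a $C^r$ ball in a space of smooth sections over $S$ and $\cC$, and let $a_j(q)$, $j\ge0$, be sections over $S$ depending smoothly on $q$. Suppose that $a_j$ and each of its derivatives is bounded, in each $C^l$ norm, by a polynomial in some $C^N$ norm of its arguments. Then on a smaller concentric ball there is a smooth family $G(q)$ of sections over $M$ with Taylor series $\sum a_j(q)t^j$.
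\end{lemma}

\begin{proof}
Take the center of the ball to be $0$. Let $J_\theta$ be Seeley extension followed by convolution at scale $\theta$, in charts, with a kernel whose Fourier transform equals $1$ near the origin. The $J_\theta$ are uniformly bounded on $C^r$, and $\|\p_\theta^iJ_\theta q\|_N\le C\theta^{-N-i}\|q\|_r$. For smooth $q$, the difference $J_\theta q-q$ is smooth in $\theta\ge0$ and vanishes to infinite order at $\theta=0$. Put
\[
G(q)=\sum_j\chi(t/\tau_j)\,t^j\,a_j\big(J_{t^{\delta_j}}q\big).
\]
The $j$th term is smooth in $(t,x,q)$, and differs from $t^ja_j(q)$ by a flat section.

Consider its derivatives in $(t,x,q)$ of total order at most $j-2$, with the variations of $q$ measured in $C^r$. Each $t$-derivative costs a factor $t^{-1}$. By the polynomial bound, all other losses together cost at most one more such factor, if $\delta_j>0$ is small enough. These derivatives are then bounded by $C_j\tau_j$, uniformly in $q$. Choose $\tau_j$ with $C_j\tau_j\le2^{-j}$. The series then converges with all its derivatives.
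\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989), 173--230.

\bibitem{AA} Z. An and M. T. Anderson, Well-posed geometric boundary data in General Relativity, I: Dirichlet boundary data, arXiv:2505.07128.

\bibitem{AA2} Z. An and M. T. Anderson, The initial boundary value problem and quasi-local Hamiltonians in General Relativity, Class. Quantum Grav. 38 (2021), 154001.

\bibitem{An} M. T. Anderson, On boundary value problems for Einstein metrics, Geom. Topol. 12 (2008), 2009--2045.

\bibitem{CG} Y. Choquet-Bruhat and R. Geroch, Global aspects of the Cauchy problem in general relativity, Comm. Math. Phys. 14 (1969), 329--335.

\bibitem{DeT} D. DeTurck, Existence of metrics with prescribed Ricci curvature: local theory, Invent. Math. 65 (1981), 179--207.

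\bibitem{Fi} P. Finsler, \"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen, Comment. Math. Helv. 9 (1937), 188--192.

\bibitem{FM} A. Fischer and J. Marsden, Linearization stability of the Einstein equations, Bull. Amer. Math. Soc. 79 (1973), 997--1003.

\bibitem{FS1} G. Fournodavlos and J. Smulevici, The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary, arXiv:2006.01498.

\bibitem{FS2} G. Fournodavlos and J. Smulevici, The initial boundary value problem in General Relativity: the umbilic case, arXiv:2104.08851.

\bibitem{FN} H. Friedrich and G. Nagy, The initial boundary value problem for Einstein's vacuum field equation, Comm. Math. Phys. 201 (1999), 619--655.

\bibitem{Ha} R. S. Hamilton, The inverse function theorem of Nash and Moser, Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem{KRSW} H.-O. Kreiss, O. Reula, O. Sarbach and J. Winicour, Well-posed initial-boundary value problem for the harmonic Einstein equations using energy estimates, Class. Quantum Grav. 24 (2007), 5973--5984.

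\bibitem{KM} A. Kriegl and P. Michor, The Convenient Setting of Global Analysis, Amer. Math. Soc., 1997.

\bibitem{LM} J.-L. Lions and E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, I, Springer, 1972.

\bibitem{LRSW} X. Liu, H. S. Reall, J. E. Santos and T. Wiseman, Ill-posedness of the Cauchy problem for linearized gravity in a cavity with conformal boundary conditions, arXiv:2505.20410.

\bibitem{Se} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. 15 (1964), 625--626.

\bibitem{SAL} A. Seifert, F. Abalos and L. Lehner, Local boundaries in GR and the gauge question for well-posedness, arXiv:2612.28212.

\end{thebibliography}

\end{document}
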